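\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LP}{\textnormal{LP}}
\newcommand{\MS}{\textnormal{MAXSPACE}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{A PTAS for MAXSPACE Advertisement Scheduling\\ via Linear Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [J. Scheduling, 2002], Adler, Gibbons and Matias studied the scheduling of
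advertisements that share a banner in both space and time. Each ad has a size and
a frequency, and an accepted ad must appear in exactly that many of $m$ time slots
of unit capacity. The \MS{} problem asks to maximize the occupied space. The best
known approximation ratio, $\frac12-\eps$, is due to G\'alvez, Oliva and Verdugo
[APPROX, 2025]. Approximation schemes are known when the number of slots is constant
or when the slots may be enlarged. Is there a scheme that needs neither assumption?

We show that there is. We give a deterministic \emph{polynomial-time approximation
scheme (PTAS)} for \MS{}, whose running time is polynomial even when $m$ is written
in binary. It also handles general profits, provided that the profits per unit of
space lie within a constant factor of each other. We further prove that \MS{} has no
\emph{efficient} PTAS unless $\textnormal{FPT}=\textnormal{W}[1]$, even when all
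numbers are written in unary. Together, these results settle the approximability of
\MS{}.
\end{abstract}

\section{Introduction}

We study packing problems with \emph{replicated} items. Accepting such an item
commits us to placing a prescribed number of identical copies in pairwise distinct
bins, and a partial placement earns nothing. The basic problem of this kind comes
from online advertising~\cite{AGM02,DKS03}. A banner cycles through $m$ time slots,
each of capacity~$1$. Ad $i$ has a size $s_i$ and a frequency $f_i$, and if it is
accepted then it must be shown in exactly $f_i$ slots. In \MS{}, the profit of an ad
is the space $s_if_i$ that it occupies. In the more general \textsc{advertisement
placement} problem, the profits are arbitrary~\cite{FN04,GOV25}.

When all frequencies are $1$, these problems become \textsc{multiple subset sum} and
\textsc{multiple knapsack} with identical bins, both of which admit approximation
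schemes~\cite{CKP00,CK05}. A standard step in such schemes is to pack the chosen
items into slightly too many bins and then discard the least profitable bins. With
replicated items this step fails. Discarding a slot forfeits every ad that has a copy
in it, and that may be all of the ads. The known algorithms either lose a constant
factor, assume that $m$ is constant, or overload the slots. This leaves the following
question.

\medskip
\begin{mdframed}
\centering
Does \MS{} admit a PTAS when the number of slots is part of the input\\
and no slot may be overloaded?
\end{mdframed}
\medskip

We answer it affirmatively, and show that the PTAS cannot be improved to an efficient
one unless $\textnormal{FPT}=\textnormal{W}[1]$.

\subsection{Related Work}

Adler, Gibbons and Matias~\cite{AGM02} gave a $\frac12$-approximation for \MS{} with
divisible sizes. For general sizes, Dawande, Kumar and Sriskandarajah~\cite{DKS03}
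obtained the ratio $\frac14+\frac1{4m}$. Freund and Naor~\cite{FN04} improved it to
$\frac13-\eps$, for arbitrary profits. This bound stood for two decades, until
G\'alvez, Oliva and Verdugo~\cite{GOV25} reached $\frac12-\eps$. They also gave a PTAS
under \emph{resource augmentation}, in which the capacity of each slot may be slightly
exceeded. Their paper is the closest to ours.

Da Silva, Pedrosa and Schouery~\cite{SPS20} gave a PTAS for a constant number of
slots, which allows arbitrary profits, release dates and deadlines. On the negative
side, \MS{} is strongly NP-hard~\cite{DKS03} and has no FPTAS even for two slots
(see~\cite{SPS20}). For the companion problem of scheduling all ads while minimizing
the largest load, see Dean and Goemans~\cite{DG03}.

The picture that we obtain has a parallel in two-dimensional geometric knapsack. That
problem has a PTAS when profits are within a constant factor of areas~\cite{BCJPS09},
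and it has no efficient PTAS unless $\textnormal{FPT}=\textnormal{W}[1]$~\cite{GKW19}.
These results do not transfer to our setting, because the copies of an ad need not be
consecutive or aligned.

\subsection{Our Results}

Let $a_i=s_if_i$ be the \emph{area} of ad $i$ and let $p_i$ be its profit. The ratio
$p_i/a_i$ is its \emph{density}. A set of ads is \emph{feasible} if all of its ads
can be scheduled together. Our main technical result is an additive guarantee, valid
for arbitrary profits.

\begin{theorem}\label{thm:additive}
For every fixed $\eps>0$ there is a deterministic polynomial-time algorithm which,
given an instance of advertisement placement with maximum density $d$, schedules a set
$X$ of ads such that
\[
p(X)\;\ge\;p(O)-\eps\cdot d\cdot a(O)\qquad\text{for every feasible set }O .
\]
The number of slots may be given in binary.
\end{theorem}

If all densities are at least $d/\rho$, then $d\cdot a(O)\le\rho\cdot p(O)$. Applying
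Theorem~\ref{thm:additive} with accuracy $\eps/\rho$ gives the next result.

\begin{theorem}\label{thm:ptas}
There is a \textnormal{PTAS} for \MS{}. More generally, for every constant $\rho\ge1$
there is a \textnormal{PTAS} for advertisement placement on instances whose densities
are within a factor $\rho$ of each other.
\end{theorem}

The exponent of our running time grows very quickly with $1/\eps$, and we have not
tried to optimize it. Some growth is unavoidable.

\begin{theorem}\label{thm:hard}
Unless $\textnormal{FPT}=\textnormal{W}[1]$, there is no \textnormal{EPTAS} for \MS{}.
Under the Exponential Time Hypothesis, there is no $(1-\eps)$-approximation with running
time $F(\eps)\cdot N^{o(\eps^{-1/20})}$ for any computable $F$, where $N$ is the input
length. Both statements hold even if all numbers are written in unary.
\end{theorem}

This separates \MS{} from multiple knapsack, which has an EPTAS~\cite{Jan10}. We do not
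resolve advertisement placement with unbounded density ratio. For that problem we do not
improve the ratio of~\cite{GOV25}, and the existence of a PTAS remains open.

\subsection{Technical Overview}

Consider one ad that almost fills half of the slots, together with many small ads of
frequency $\frac m2+1$. The small ads may account for a constant fraction of the
optimum. Yet each of them needs a copy in one of the almost full slots. The leftover
space in these slots has negligible area, but we can neither ignore it nor round it
down. Packing into it is a genuine bin packing problem, at a scale that may be
arbitrarily small.

\paragraph{The Algorithm.}
We enumerate polynomially many \emph{templates}. A template fixes a constant number of
\emph{heavy} ads and divides the slots into a constant number of classes. It reserves
\emph{seats} for the ads of large size and leaves a known gap in each slot for the
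\emph{tiny} ads. It then describes the space available to all non-heavy ads by a constant
number of linear inequalities. Every integral solution of these inequalities can be
scheduled without overloading a slot. We compute an optimal vertex of the resulting
linear program and discard the few ads that it treats fractionally.

\paragraph{High Level Analysis.}
We show that an optimal solution, with a few ads removed and the other non-heavy ads
scaled by $1-O(\eps)$, satisfies the linear program of some template. Scaling reduces
the extent to which an ad is accepted. It does not reduce the number of slots that the ad
needs once it is accepted, so the number of slots in each class must be preserved
carefully.

A class is \emph{loose} if its gap is much larger than every tiny ad. For such a class,
one area inequality suffices. The other classes are \emph{tight}. The tiny ads that use
a fixed positive fraction of the slots of a tight class have total size at most a
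constant times its gap. Their total area is therefore negligible, even if they appear in
every slot of the instance, and we remove them. Each remaining ad uses only a small
fraction of any tight class.

\paragraph{Linear Structures.}
Under this last condition we can describe a tight class, up to scaling, by a constant
number of inequalities. The idea of certifying with a few linear inequalities that a
scaled-down set of items is packable is due to earlier work. It underlies the subset
oblivious algorithms of Bansal, Caprara and Sviridenko~\cite{BCS09}, and the
\emph{linear structures} of Kulik, Mnich and Shachnai~\cite{KMS23} and of Doron-Arad,
Kulik and Shachnai~\cite{DKS23}. Those structures serve only in the analysis and allow
extra bins. Ours are enumerated by the algorithm, use no extra slot, and keep the copies
of an ad apart.

\paragraph{Technical Contribution.}
We use several standard tools: linear grouping~\cite{FL81}, wrap-around
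packing~\cite{McN59}, and the rounding of a vertex with few linking
constraints~\cite{FC84}, which was applied to ads in~\cite{SPS20}. The new ingredients
are the treatment of tight classes and a rounding of the class sizes that preserves the
all-or-nothing constraints. In the hardness proof, we combine the usual encoding of
cliques by Sidon sets (see, e.g.,~\cite{JKMS13}) with a trade-off between size and
frequency. The capacities impose many inequalities, and a single count of copies forces
all of them to be equalities.

\subsection{Organization}
Section~\ref{sec:prelim} contains notation and three elementary packing lemmas.
Section~\ref{sec:alg} presents the algorithm and states the main lemmas, which are proved
in Sections~\ref{sec:analysis} and~\ref{sec:structure}. Section~\ref{sec:hard} proves
Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

An instance consists of a set $I$ of $n$ ads and a number $m$ of slots. Ad $i$ has a
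rational size $s_i\in(0,1]$, a frequency $f_i\in[m]=\{1,\dots,m\}$ and a rational profit
$p_i>0$. A \emph{schedule} of $X\subseteq I$ places each $i\in X$ in $f_i$ distinct
slots, so that the total size in each slot, called its \emph{load}, is at most $1$. We
scale the profits so that the maximum density is $1$. Thus $p_i\le a_i$ for all $i$.

For a vector $z$ and a set $U$ of indices we write $z(U)=\sum_{u\in U}z_u$, and
$x_+=\max\{x,0\}$. An integer vector $y\ge0$ \emph{can be packed} into given slots if we
can place $y_i$ copies of each ad $i$ in distinct slots without exceeding any capacity.

A PTAS finds a $(1-\eps)$-approximate solution in polynomial time for every fixed
$\eps>0$. It is an EPTAS if its running time is $F(\eps)\cdot N^{O(1)}$ for a computable
function $F$.

Since $m$ may be given in binary, we represent a schedule by a partition of $[m]$ into
intervals of slots with identical contents. Each packing procedure below places an ad in
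a collection of slots by using whole intervals and splitting at most two. Each ad is
handled a constant number of times, so the representation keeps polynomial size and the
procedures run in polynomial time.

\begin{lemma}[Wrap-around]\label{lem:wrap}
Consider $L\ge1$ slots of capacity $g$, and integers $0\le y_i\le L$ for ads of size at
most $\eps g$. If $\sum_i s_iy_i\le(1-\eps)gL$, then $y$ can be packed.
\end{lemma}
\begin{proof}
List the copies by non-increasing size, keeping the copies of each ad together, and deal
them cyclically to the slots. Copies of one ad land in distinct slots. The first slot has
the largest load and the last slot has the smallest. Without its first copy, the load of
the first slot is at most that of the last. Hence every load exceeds the average by at
most $\eps g$.
\end{proof}

A \emph{seat} is a reserved portion of a slot that can hold one copy of an ad.

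\begin{lemma}[Seating]\label{lem:seat}
Consider $N$ seats, at most $h$ in each slot, and integers $0\le y_i\le\varphi$ with
$\sum_iy_i\le N-h\varphi$. Then each ad $i$ can be given $y_i$ seats of its own, in
distinct slots.
\end{lemma}
\begin{proof}
Handle the ads one at a time. When ad $i$ is reached, at least $h\varphi\ge hy_i$ seats
are vacant. They lie in at least $y_i$ slots.
\end{proof}

Write $i\prec j$ if $s_i>s_j$, breaking ties by a fixed order on $I$. A \emph{chain} is a
sequence of ads $t_1\prec\dots\prec t_K$, possibly empty. The \emph{rank} of an ad $i$ with
respect to the chain is the number of indices $k$ with $t_k\prec i$. For $k\in[K]$, a
\emph{seat of type $k$} has size $s_{t_k}$. Ads of rank $k$ have size at most $s_{t_k}$,
and ads of rank $k-1$ have size at least $s_{t_k}$.

\begin{lemma}[Linear grouping]\label{lem:group}
Suppose that each ad $i$ of a set $J$ has $\nu_i\le\varphi$ copies in some packing, and let
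$q>0$. There is a chain of $K\le\nu(J)/q$ ads of $J$ with the following properties.
\begin{enumerate}
\item For each $k=0,\dots,K$, the ads of $J$ of rank $k$ have at most $q+\varphi$ copies in
total.
\item The copies of the ads of $J$ can be replaced by seats, or deleted, so that no load
increases and there are at least $q$ seats of each type $k\in[K]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scan $J$ in the order $\prec$, and close a group as soon as it has at least $q$ copies. Let
$t_k$ be the last ad of the $k$-th closed group. This group consists of the ads of rank
$k-1$, and it has between $q$ and $q+\varphi$ copies. Replace each of them by a seat of type
$k$. The remaining ads have rank $K$ and fewer than $q$ copies. Delete those copies.
\end{proof}

\section{The Algorithm}\label{sec:alg}

Fix $\eps\le\frac1{100}$ with $\eps^{-1}\in\mathbb N$. From now on, ``polynomial'' means
polynomial for this fixed $\eps$. Set
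\[
P=(2\eps^{-2}+2)^{1/\eps},\qquad \mu=\frac{\eps^3}{4P}.
\]
We first state the tool used for tight classes. Given a capacity $g\ge0$ and an integer
$L\ge0$, call an integer vector $y\ge0$ \emph{$(g,L)$-sparse} if $y_i\le\mu L$ for all $i$,
and $y_i=0$ whenever $s_i>g$.

\begin{lemma}[Linear structure]\label{lem:structure}
Given $g$ and $L$, one can compute in polynomial time a list $\cL(g,L)$ of systems of linear
inequalities in variables $(y_i)_{i\in I}$. Each system has at most $2\eps^{-2}+2$
inequalities, all of the form $\sum_ic_iy_i\le b$ with $c\ge0$, and the following holds.
\begin{enumerate}
\item[(a)] A $(g,L)$-sparse vector that satisfies a system of the list can be packed, in
polynomial time, into $L$ slots of capacity $g$.
\item[(b)] If a $(g,L)$-sparse vector $\nu$ can be packed into at most $(1+\eps)L$ slots of
capacity $g$, then $(1-6\eps)\nu$ satisfies some system of the list.
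\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:structure}.

\paragraph{Classifying the ads.}
For $\alpha\le\eps$ with $\alpha^{-1}\in\mathbb N$, define
\begin{equation}\label{eq:param}
T=2^{1/\alpha}\Bigl(1+\frac1{\alpha\eps}\Bigr)^{1/\alpha},\qquad
D=(2\eps^{-2}+2)\,T+\frac1{\alpha\eps}+1,\qquad
\beta=\beta(\alpha)=\frac{\eps^2\alpha^2\mu}{16D}.
\end{equation}
Let $\alpha_1=\eps$ and $\alpha_{j+1}=\beta(\alpha_j)$. The algorithm tries
$\alpha=\alpha_j$ for each $j\in[2/\eps]$. It also tries each estimate $W$ of the total
area from the set
\[
\cW=\{2^ra_i:\ i\in I,\ 0\le r\le\lceil\log_2n\rceil\}\cap(0,2m].
\]
Given $\alpha$ and $W$, an ad is \emph{heavy} if $a_i\ge\alpha W$ and \emph{light} if
$a_i\le\beta W$. A light ad is
\begin{itemize}
\item \emph{large} if $s_i\ge\alpha$;
\item \emph{tiny} if $s_i\le4\beta W/m$;
\item \emph{easy} if it is neither large nor tiny, and $W\le m/4$.
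\end{itemize}
No ad is both large and tiny, because $4\beta W/m\le8\beta<\alpha$. An ad that is not heavy,
large, tiny or easy is \emph{unclassified} and is not used. Every large ad has frequency at
most $\beta W/\alpha$.

\paragraph{Templates.}
Let $H$ be a set of at most $1/\alpha$ heavy ads, and let $t_1\prec\dots\prec t_K$ be a chain
of $K\le1/(\alpha\eps)$ large ads. A \emph{pattern} $\pi$ consists of a subset of $H$ and a
multiset of seats of types in $[K]$, with total size at most $1$. Its \emph{gap} $g_\pi$ is
$1$ minus this total size. A pattern has at most $1/\alpha$ seats, so there are at most $T$
patterns. We call $\pi$ \emph{loose} if $g_\pi\ge4\beta W/(\eps m)$, and \emph{tight}
otherwise.

A vector $M=(M_\pi)$ of non-negative integers is \emph{admissible} if
\[
\sum_\pi M_\pi=m\qquad\text{and}\qquad\sum_{\pi\ni i}M_\pi=f_i\quad\text{for all }i\in H.
\]
Such a vector divides the slots into classes, with $M_\pi$ slots of pattern $\pi$, and it
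schedules $H$. The next lemma shows that polynomially many admissible vectors suffice.

\begin{lemma}\label{lem:counts}
Given $H$ and the chain, one can compute in polynomial time a list $\cM$ of admissible vectors
with the following property. For every admissible $M^*$ there is $M\in\cM$ such that, for every
pattern $\pi$, every set $U$ of patterns and every ad $i$,
\begin{equation}\label{eq:counts}
M^*_\pi\le(1+\eps)M_\pi\qquad\text{and}\qquad
\bigl(f_i-M(U)\bigr)_+\le(1+\eps)\bigl(f_i-M^*(U)\bigr)_+ .
\end{equation}
\end{lemma}

\begin{definition}
A \emph{template} $\cT$ for $(\alpha,W)$ consists of a set $H$ and a chain as above, a vector
$M\in\cM$, and a system $\Sigma_\pi\in\cL(g_\pi,M_\pi)$ for each tight pattern $\pi$.
\end{definition}

There are polynomially many templates. Given a template, let $N_k$ be the total number of seats
of type $k$. For a tiny ad $i$ and a pattern $\pi$, let
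\[
u_{i\pi}=\begin{cases}
M_\pi&\text{if $\pi$ is loose},\\
\floor{\mu M_\pi}&\text{if $\pi$ is tight and $s_i\le g_\pi$},\\
0&\text{otherwise.}
\end{cases}
\]
The linear program $\LP(\cT)$ has a variable $x_i\in[0,1]$ for each ad that is tiny, easy, or
large of rank at least~$1$. For a tiny ad it also has variables $y_{i\pi}$, which count its copies
in each class. It maximizes $\sum_ip_ix_i$ subject to
\begin{align}
&\textstyle\sum_\pi y_{i\pi}=f_ix_i,\quad 0\le y_{i\pi}\le u_{i\pi}x_i
 &&\text{for tiny $i$ and all $\pi$},\label{eq:local}\\
&\textstyle a(H)+\sum_ia_ix_i\le W,\label{eq:area}\\
&\textstyle\sum_{i\text{ large of rank }k}f_ix_i\le N_k-\beta W/\alpha^2
 &&\text{for }k\in[K],\label{eq:seats}\\
&\textstyle\sum_{i\text{ tiny}}s_iy_{i\pi}\le(1-\eps)g_\pi M_\pi
 &&\text{for loose }\pi,\label{eq:loose}\\
&(y_{i\pi})_{i\text{ tiny}}\text{ satisfies }\Sigma_\pi
 &&\text{for tight }\pi.\label{eq:tight}
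\end{align}
In \eqref{eq:tight}, the entries of non-tiny ads are taken to be zero. We call
\eqref{eq:area}--\eqref{eq:tight} the \emph{linking constraints}. There are at most $D$ of them,
and all their coefficients are non-negative.

\begin{algorithm}[h]
\caption{\textsf{Template Rounding}}\label{alg:main}
\ForEach{$j\in[2/\eps]$, $W\in\cW$ and template $\cT$ for $(\alpha_j,W)$ such that $\LP(\cT)$ is feasible}{
Compute an optimal vertex $(x,y)$ of $\LP(\cT)$.\;
For every ad with a non-integral variable, set all of its variables to $0$.\;
Schedule $X=H\cup\{i:x_i=1\}$ as in the proof of Lemma~\ref{lem:round}.\;
}
Return the most profitable schedule found, or the empty schedule if there is none.\;
\end{algorithm}

\paragraph{Main Lemmas.}
The first lemma says that the linear program of any template can be rounded with little loss.

\begin{lemma}\label{lem:round}
Suppose that $\LP(\cT)$ is feasible with optimal value $z$. Then the set $X$ computed for $\cT$ can
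be scheduled in polynomial time, and $p(X)\ge p(H)+z-\eps W$.
\end{lemma}

The second says that every feasible set is captured by some template.

\begin{lemma}\label{lem:exists}
For every non-empty feasible set $O$ there are $j\in[2/\eps]$, $W\in\cW$ with $W\le2a(O)$, and a
template $\cT$ for $(\alpha_j,W)$, such that $\LP(\cT)$ has a solution with
$p(H)+\sum_ip_ix_i\ge p(O)-11\eps W$.
\end{lemma}

By these lemmas, Algorithm~\ref{alg:main} runs in polynomial time and obtains profit at least
$p(O)-24\eps\,a(O)$ for every feasible set $O$. Rescaling $\eps$ proves
Theorem~\ref{thm:additive}.

\section{The Analysis}\label{sec:analysis}

\subsection{The proof of Lemma~\ref{lem:counts}}

Let $\Xi$ consist of the numbers $0$, $f_i$, $(1+\eps)^r$ and $f_i-(1+\eps)^r$, for all $i\in I$
and all integers $0\le r\le\lceil\log_{1+\eps}m\rceil$. Enumerate all maps $\xi$ that assign an
element of $\Xi$ to each set of patterns. There are at most $|\Xi|^{2^T}$ such maps. For each one,
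search for an admissible $M$ with $M(U)\ge\xi(U)$ for all $U$, and add it to $\cM$ if it exists.
This is an integer program in at most $T$ variables. Integer programs with a fixed number of
variables can be solved in polynomial time~\cite{Len83}.

Given $M^*$, let $\xi(U)$ be the largest element of $\Xi$ that is at most $M^*(U)$. The integer
program of this map is feasible, as $M^*$ satisfies it. Let $M$ be the vector found for it. Then
$M(U)$ is at least every element of $\Xi$ that is at most $M^*(U)$.

If $M^*_\pi\ge1$, some power of $1+\eps$ in $\Xi$ lies between $M^*_\pi/(1+\eps)$ and $M^*_\pi$. This
gives the first inequality of \eqref{eq:counts}, which is trivial if $M^*_\pi=0$.

For the second inequality, if $f_i\le M^*(U)$ then $M(U)\ge f_i$ and both sides vanish. Otherwise, let
$w$ be the smallest power of $1+\eps$ that is at least $f_i-M^*(U)\ge1$. Then $f_i-w\in\Xi$ and
$f_i-w\le M^*(U)$. Hence $f_i-M(U)\le w\le(1+\eps)(f_i-M^*(U))$. \qed

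\subsection{The proof of Lemma~\ref{lem:round}}

\paragraph{The profit.}
Let $Q_i$ be the polytope on the variables of ad $i$ defined by $0\le x_i\le1$ and, if $i$ is tiny,
by \eqref{eq:local}. Its vertices are integral. This is clear if $i$ is not tiny. If $i$ is tiny,
then $Q_i$ is the convex hull of the origin and $\{1\}\times Y_i$, where
\[
Y_i=\Bigl\{y:\ \sum_\pi y_\pi=f_i,\ 0\le y_\pi\le u_{i\pi}\Bigr\}.
\]
At a vertex of $Y_i$, all coordinates but at most one equal an integer bound. The remaining
coordinate is an integer because the sum is.

Suppose that $D+1$ ads are not at vertices of their polytopes in the computed solution. Each of them
has a non-zero direction along which its variables can move both ways within $Q_i$. Some non-trivial
combination of these $D+1$ directions leaves all linking constraints unchanged. This is impossible at
a vertex of $\LP(\cT)$. Therefore at most $D$ ads are discarded. They are light, so the loss is at
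most $D\beta W\le\eps W$. The resulting integral solution is still feasible, because the linking
constraints have non-negative coefficients.

\paragraph{The schedule.}
Give pattern $\pi$ to $M_\pi$ slots. This schedules $H$.

An accepted large ad of rank $k$ fits in a seat of type $k$. Its frequency is at most
$\beta W/\alpha$, and a slot has at most $1/\alpha$ seats. By \eqref{eq:seats} and
Lemma~\ref{lem:seat}, applied to each type separately, all accepted large ads can be seated.

Next, pack $(y_{i\pi})_i$ into the gaps of the slots of pattern $\pi$. If $\pi$ is loose, every tiny
ad has size at most $\eps g_\pi$, so this is possible by \eqref{eq:loose} and Lemma~\ref{lem:wrap}. If
$\pi$ is tight, the vector is $(g_\pi,M_\pi)$-sparse, so it is possible by \eqref{eq:tight} and
Lemma~\ref{lem:structure}(a). The classes are disjoint, so each accepted tiny ad appears in
$\sum_\pi y_{i\pi}=f_i$ distinct slots.

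Finally, release all unused reserved space and insert the accepted easy ads one at a time. Easy ads
exist only if $W\le m/4$. An easy ad has $s_i<\alpha\le\frac12$ and
$f_i=a_i/s_i<\beta W/(4\beta W/m)=m/4$. By \eqref{eq:area}, the area placed so far is at most $m/4$.
Thus at least $m/2$ slots have load at most $\frac12$, and the ad fits in any $f_i$ of them. \qed

\subsection{The proof of Lemma~\ref{lem:exists}}

Fix a schedule of $O$. If $i$ has the largest area in $O$, then $a_i\le a(O)\le na_i$. Also
$a(O)\le m$. Hence there is $W\in\cW$ with $a(O)\le W\le2a(O)$. We remove ads from $O$ in three steps,
building the template along the way.

\paragraph{Step 1: unclassified ads.}
An ad that is unclassified for $(\alpha_j,W)$ satisfies
\[
\alpha_{j+1}<a_i/W<\alpha_j\qquad\text{or}\qquad\alpha_{j+1}<s_i<\alpha_j .
\]
Indeed, if it is light then $W>m/4$ and $\beta<4\beta W/m<s_i<\alpha$. The intervals
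$(\alpha_{j+1},\alpha_j)$ are disjoint, so each ad is unclassified for at most two values of $j$.
Choose $j\in[2/\eps]$ for which the unclassified ads of $O$ have area at most $\eps\,a(O)\le\eps W$,
and remove them. Let $\alpha=\alpha_j$, and let $H$ be the set of heavy ads of $O$. Note that
$|H|\le1/\alpha$.

\paragraph{Step 2: large ads.}
The large ads of $O$ have at most $W/\alpha$ copies in total. Apply Lemma~\ref{lem:group} to them with
\[
q=\eps W,\qquad\varphi=\beta W/\alpha .
\]
We obtain a chain of length $K\le1/(\alpha\eps)$, which we use in the template. Remove the large ads of
rank~$0$ from $O$. Their area is at most $q+\varphi\le2\eps W$.

After the replacement described in Lemma~\ref{lem:group}, the heavy ads and the seats in each slot form
a pattern. The tiny ads of that slot fit in the gap of this pattern. Let $M^*_\pi$ be the number of
slots with pattern $\pi$. Then $M^*$ is admissible, and we take $M\in\cM$ satisfying
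\eqref{eq:counts}. There are at least $q$ seats of each type under $M^*$, so
\begin{equation}\label{eq:Nk}
N_k\ge q/(1+\eps)\ge(1-\eps)q\qquad\text{for all }k\in[K].
\end{equation}

\paragraph{Step 3: tight classes.}
For a tiny ad $i\in O$, let $\nu_{i\pi}\le M^*_\pi$ be its number of copies in slots of pattern $\pi$.
Then
\begin{equation}\label{eq:gap}
\sum_is_i\nu_{i\pi}\le g_\pi M^*_\pi\le(1+\eps)g_\pi M_\pi .
\end{equation}
Remove every tiny ad that has $\nu_{i\pi}>\mu M_\pi/2$ for some tight $\pi$. If $M_\pi=0$, then
$M^*_\pi=0$ and no ad is removed because of $\pi$. Otherwise, by \eqref{eq:gap}, the ads removed because
of $\pi$ have total size at most $4g_\pi/\mu$. Each of them has frequency at most $m$. So the area
removed in this step is at most
\[
T\cdot m\cdot\frac4\mu\cdot\frac{4\beta W}{\eps m}=\frac{16T\beta}{\eps\mu}\,W\le\eps W .
\]

Let $O'$ be the set of remaining ads. For a tight $\pi$, the vector $(\nu_{i\pi})_{i\in O'}$ is
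$(g_\pi,M_\pi)$-sparse, and it is packed into $M^*_\pi\le(1+\eps)M_\pi$ gaps. Let $\Sigma_\pi$ be the
system that Lemma~\ref{lem:structure}(b) provides for it. This completes the template.

\paragraph{A fractional solution.}
We first adapt each tiny ad $i\in O'$ to the new class sizes. Let
\[
\bar y_{i\pi}=\min\{u_{i\pi},(1+\eps)\nu_{i\pi}\},\qquad
U=\{\pi:\ u_{i\pi}<(1+\eps)\nu_{i\pi}\}.
\]
No tight pattern belongs to $U$. Indeed, if $\pi$ is tight and $\nu_{i\pi}>0$, then $s_i\le g_\pi$ and
the integer $2\nu_{i\pi}$ is at most $\floor{\mu M_\pi}=u_{i\pi}$. Hence $u_{i\pi}=M_\pi$ for all
$\pi\in U$. Using $\sum_{\pi\notin U}\nu_{i\pi}\ge(f_i-M^*(U))_+$ and \eqref{eq:counts}, we get
\[
\sum_\pi\bar y_{i\pi}
=M(U)+(1+\eps)\sum_{\pi\notin U}\nu_{i\pi}
\ge M(U)+\bigl(f_i-M(U)\bigr)_+\ge f_i .
\]
We can therefore choose $0\le y^*_{i\pi}\le\bar y_{i\pi}$ with $\sum_\pi y^*_{i\pi}=f_i$.

Set $x_i=1-7\eps$ for all $i\in O'\setminus H$, and $y_{i\pi}=(1-7\eps)y^*_{i\pi}$ for the tiny ads of
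$O'$. All other variables are $0$. Constraint \eqref{eq:local} holds by construction, and
\eqref{eq:area} holds because $a(O)\le W$. Moreover,
\[
y_{i\pi}\le(1-7\eps)(1+\eps)\nu_{i\pi}\le(1-6\eps)\nu_{i\pi}.
\]
This gives \eqref{eq:loose} by \eqref{eq:gap}, and \eqref{eq:tight} by the choice of $\Sigma_\pi$. For
\eqref{eq:seats}, note that $\varphi+\varphi/\alpha\le2\beta W/\alpha^2\le\eps q$. By
Lemma~\ref{lem:group} and \eqref{eq:Nk}, the left-hand side of \eqref{eq:seats} is at most
\[
(1-7\eps)(q+\varphi)\le(1-\eps)q-\varphi/\alpha\le N_k-\beta W/\alpha^2 .
\]
The three steps removed area at most $4\eps W$, and the scaling loses area at most $7\eps W$. Since
$p_i\le a_i$, the lost profit is at most $11\eps W$. \qed

\section{Linear Structure}\label{sec:structure}

In this section we prove Lemma~\ref{lem:structure}. If $g=0$ or $\mu L<1$, the only sparse vector is
zero, and the list consists of the empty system. So assume that $g>0$ and $\mu L\ge1$, and let
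\[
\varphi=\mu L,\qquad q=\eps L,\qquad h=1/\eps .
\]
By the choice of $\mu$,
\begin{equation}\label{eq:slack}
4Ph\varphi=\eps q .
\end{equation}
Call an ad \emph{big} if $\eps g\le s_i\le g$, and \emph{small} if $s_i<\eps g$. Chains, ranks and seats
in this section are unrelated to those of the template.

\subsection{Layouts and Their Inequalities}

Consider a chain of $K\le2\eps^{-2}$ big ads. In addition to the seats of types $1,\dots,K$, we allow
seats of type $0$, which have size $g$. Thus a big ad of rank $k$ fits in a seat of type $k$, for every
$k=0,\dots,K$. A \emph{configuration} is a multiset of seats of total size at most $g$. It has at most
$h$ seats, so there are at most $(K+2)^h\le P$ configurations.

A \emph{layout} consists of such a chain and an integer $0\le j_C\le1/\mu$ for each non-empty
configuration $C$, subject to $\sum_C\floor{j_C\varphi}\le L$. It gives configuration $C$ to
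$L_C=\floor{j_C\varphi}$ of the $L$ slots and leaves the other slots without seats. Let $N_k$ be the number
of seats of type $k$, and let $\Gamma$ be the total space outside the seats. The system of the layout is
\begin{align}
\sum_{i\text{ big of rank }k}y_i&\le N_k-h\varphi\qquad\text{for }k=0,\dots,K,\label{eq:big}\\
\sum_{i\text{ small}}s_iy_i&\le\Gamma-2\eps gL.\label{eq:small}
\end{align}
The list $\cL(g,L)$ contains the systems of all layouts. There are at most
$(n+1)^{2\eps^{-2}}(1/\mu+1)^P$ of them, each with $K+2\le2\eps^{-2}+2$ inequalities.

\subsection{Packing a Solution of the System}

We prove (a). Let $y$ be a sparse vector that satisfies \eqref{eq:big} and \eqref{eq:small}. The big ads
are seated by Lemma~\ref{lem:seat}. We place the small ads one at a time in the space outside the seats. By
\eqref{eq:small}, at least $2\eps gL$ of this space is always free.

Suppose that, when a small ad $i$ is reached, fewer than $y_i$ slots have free space at least $\eps g$. Then
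the total free space is less than $y_ig+\eps gL\le2\eps gL$, a contradiction. So ad $i$ fits in $y_i$
distinct slots.

\subsection{Finding a Layout for a Scaled Packing}

We prove (b). Fix a packing of $\nu$ into $L^*\le(1+\eps)L$ slots. It has at most $hL^*\le2hL$ copies of big
ads. Apply Lemma~\ref{lem:group} to the big ads in this packing, with the above $q$ and $\varphi$. This gives
a chain of length $K\le2hL/q=2\eps^{-2}$.

After the replacement, let $L^*_C$ be the number of slots whose seats form the configuration $C$, where $C$
may be empty. Let $\gamma_C$ be the space that $C$ leaves free. The small ads still fit, so
\begin{equation}\label{eq:free}
\sum_{i\text{ small}}s_i\nu_i\le\sum_CL^*_C\gamma_C .
\end{equation}

Let $C_0$ be the configuration made of one seat of type $0$. Note that $L^*_{C_0}=0$. Define a layout by
\[
j_{C_0}=\floor{2q/\varphi},\qquad
j_C=\floor{(1-5\eps)L^*_C/\varphi}\quad\text{for }C\ne\emptyset,C_0 .
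\]
These integers are at most $1/\mu$. Since $\varphi\ge1$,
\begin{equation}\label{eq:LC}
2q-2\varphi\le L_{C_0}\le2q,\qquad
(1-5\eps)L^*_C-2\varphi\le L_C\le(1-5\eps)L^*_C\quad\text{for }C\ne\emptyset,C_0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:room}
L-L_{C_0}-(1-5\eps)L^*\ge L-2\eps L-(1-4\eps)L=2\eps L .
\end{equation}
In particular, the layout uses at most $L$ slots. It remains to check that $(1-6\eps)\nu$ satisfies its
system.

\paragraph{Big ads.}
The big ads of each rank have at most $q+\varphi$ copies. For $k=0$, by \eqref{eq:LC} and
\eqref{eq:slack},
\[
N_0-h\varphi\ge2q-(h+2)\varphi\ge q+\varphi .
\]
For $k\ge1$, the modified packing has at least $q$ seats of type $k$. By \eqref{eq:LC}, we have
$N_k\ge(1-5\eps)q-2Ph\varphi$. Then \eqref{eq:slack} gives
\[
N_k-h\varphi\ge(1-5\eps)q-3Ph\varphi\ge(1-6\eps)q+\varphi\ge(1-6\eps)(q+\varphi).
\]
This proves \eqref{eq:big}.

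\paragraph{Small ads.}
The number of slots without seats in the layout equals
\[
\bigl(L-L_{C_0}-(1-5\eps)L^*\bigr)+(1-5\eps)L^*_\emptyset
+\sum_{C\ne\emptyset,C_0}\bigl((1-5\eps)L^*_C-L_C\bigr).
\]
All the terms are non-negative, and each such slot has free space $g\ge\gamma_C$. Adding the free space
$L_C\gamma_C$ of the other slots and using \eqref{eq:room}, we get
\[
\Gamma\ge2\eps gL+(1-5\eps)\sum_CL^*_C\gamma_C .
\]
Together with \eqref{eq:free}, this proves \eqref{eq:small}. \qed

\section{Reduction from Multicolored Clique}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. In \textsc{multicolored clique}, we are given a graph $G$
whose vertex set $[n]$ is partitioned into $k$ colors. The question is whether $G$ has a clique with one
vertex of each color. This problem is W[1]-hard with parameter $k$. Under the Exponential Time Hypothesis,
it cannot be solved in time $F(k)\,n^{o(k)}$ for any computable $F$ (see~\cite[Chapters 13 and 14]{CFK15}).
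We may assume that $k\ge4$. The notation of this section is independent of the previous ones.

\subsection{The Instance}

Let $K=\binom k2$. We use $C=k+K\ge10$ \emph{classes}, one for each color and one for each pair of colors,
and we number them $1,\dots,C$. A pair of colors $e$ is \emph{served} by three classes: the class of $e$ and
the classes of its two colors. Let $d_c$ be the number of pairs served by class $c$. Then
$d_c\in\{1,k-1\}$ and $\sum_cd_c=3K$.

We use two encodings.
\begin{itemize}
\item For a vertex $v$, let $\lambda(v)=v+(2n+1)v^2\le4n^3$. The sum $\lambda(u)+\lambda(v)$ determines
$u+v$ and $u^2+v^2$. Hence it determines the unordered pair $\{u,v\}$.
\item Let $B=3C^3+1$. For a class $c$, let $w_c=c+Bc^2+B^2c^3<B^3$. A sum of three values $w_c$ determines
the first three power sums of the three indices. Hence it determines their multiset.
\end{itemize}
Set
\[
\eta=\frac1{1000B^3},\quad Z=8n^3,\quad\xi=\frac\eta{12Z},\quad\eps=\frac\eta{100K},\quad
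Q=kZ,\quad M=\frac{CQ}\eps,\quad m=KM+CQ .
\]

The instance has $m$ slots and two kinds of ads.
\begin{itemize}
\item \emph{Choice ads.} Each vertex $v$ gives an ad in the class of its color, with \emph{offset}
$z=\lambda(v)$. Each edge $uv$ between two different colors gives an ad in the class of this pair of colors,
with offset $z=-\lambda(u)-\lambda(v)$. Thus $|z|\le Z$. An ad of class $c$ with offset $z$ has
\[
\text{size }\ \tfrac3{20}+\eta w_c-\xi z\qquad\text{and frequency }\ d_c(M+z)+6Q .
\]
\item \emph{Anchors.} Each pair of colors $e$ gives an ad with
\[
\text{size }\ \tfrac{11}{20}-\eta\sum_{c\text{ serves }e}w_c\qquad\text{and frequency }\ M .
\]
\end{itemize}
The frequency of a choice ad of class $c$ lies between $d_cM+5Q$ and $d_cM+7Q\le m$.

Choice ads have sizes in $[0.149,0.152]$, and anchors have sizes in $[0.547,0.55]$. So a slot holds at most
one anchor. It holds at most three choice ads if it has an anchor, and at most six otherwise.

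Call a slot \emph{exact} if it holds the anchor of some pair $e$ and one ad from each of the three classes
serving $e$. If these three ads have offsets $z,z',z''$, the load of the slot is
\begin{equation}\label{eq:exact}
1-\xi(z+z'+z'').
\end{equation}

\begin{lemma}\label{lem:waste}
In any schedule, a slot that is not exact has load at most $1-\eta/2$.
\end{lemma}
\begin{proof}
A slot without an anchor has load at most $0.912$. A slot with an anchor and at most two choice ads has load
at most $0.854$.

Now suppose that the slot holds the anchor of $e$ and three choice ads. Let $\Delta$ be the sum of the values
$w_c$ of these ads minus the sum of the values $w_c$ of the classes serving $e$. The load is within
$3\xi Z=\eta/4$ of $1+\eta\Delta$. The slot is not exact, so the integer $\Delta$ is non-zero. The load is at
most $1$, so $\Delta\le-1$. Hence the load is at most $1-3\eta/4$.
\end{proof}

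\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If $G$ has a multicolored clique, then some schedule has area at least $(1-\eps)m$.
\end{lemma}
\begin{proof}
Accept all anchors, and the choice ads of the vertices and edges of the clique. Let $z_c$ be the offset of
the accepted ad of class $c$. The three offsets of the classes serving any pair sum to zero. Summing over the
pairs gives $\sum_cd_cz_c=0$.

Give each pair $M$ exact slots of its own. By \eqref{eq:exact}, these $KM$ slots have load $1$. The ad of
class $c$ has $6Q+d_cz_c$ copies left, a number between $5Q$ and $7Q\le CQ$. In total, $6CQ$ copies are left.
Deal them cyclically, ad by ad, to the other $CQ$ slots. Each of these slots receives six distinct ads, which
fit. The area is at least $KM=m-CQ\ge(1-\eps)m$.
\end{proof}

\begin{lemma}\label{lem:no}
If some schedule has area at least $(1-2\eps)m$, then $G$ has a multicolored clique.
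\end{lemma}
\begin{proof}
By Lemma~\ref{lem:waste} and $m\le2KM$, the number of slots that are not exact is at most
\[
\frac{4\eps m}\eta=\frac m{25K}<\frac M{10}.
\]
So there are more than $(K-1)M$ exact slots. Each anchor appears in at most $M$ slots, so every anchor appears
in some exact slot. In particular, all anchors are accepted, and every class has an accepted ad.

The ads of class $c$ have at most $d_cM$ copies in exact slots, and fewer than $6M/10$ copies elsewhere. This
is fewer than $2d_cM$ copies in total. Each of these ads has frequency at least $d_cM$, so exactly one ad of
class $c$ is accepted. Let $z_c$ be its offset, and let $\sigma_e=\sum_{c\text{ serves }e}z_c$.

Applying \eqref{eq:exact} to an exact slot of the anchor of $e$ shows that $\sigma_e\ge0$ for every $e$. On
the other hand, exactly $KM$ slots have an anchor and $CQ$ slots do not. Counting the copies of choice ads, we
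obtain
\[
3KM+6CQ\;\ge\;\sum_c\bigl(d_c(M+z_c)+6Q\bigr)\;=\;3KM+6CQ+\sum_e\sigma_e .
\]
Therefore $\sigma_e=0$ for every $e$. If $u,v$ are the accepted vertices of the two colors of $e$, and $u'v'$
is the accepted edge of $e$, this says that $\lambda(u)+\lambda(v)=\lambda(u')+\lambda(v')$. Hence
$\{u,v\}=\{u',v'\}$, and the accepted vertices form a clique.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:hard}:}
Since $(1-\eps)^2\ge1-2\eps$, Lemmas~\ref{lem:yes} and~\ref{lem:no} show that a $(1-\eps)$-approximation
returns a schedule of area at least $(1-2\eps)m$ if and only if $G$ has a multicolored clique. We have
$1/\eps=\Theta(k^{20})$. All sizes are multiples of $\xi$, and both $1/\xi$ and $m$ are at most
$k^{O(1)}n^3$. Thus the instance has length $(kn)^{O(1)}$ even in unary.

An EPTAS would therefore solve \textsc{multicolored clique} in time $F'(k)\,n^{O(1)}$ for a computable $F'$.
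A scheme with exponent $o(\eps^{-1/20})$ would solve it in time $F'(k)\,n^{o(k)}$. \qed

\end{document}
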